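\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\eR}{\epsilon_R}
\newcommand{\eL}{\epsilon_L}

\begin{document}
\title{Black String Entropy and Cameral Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a microscopic derivation of the entropy of F-theory black strings with
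horizon $S^1\times S^3/\Gamma$, for every finite subgroup $\Gamma$ of $SU(2)$.
For cyclic $\Gamma$ the states can be counted on a dual M5-brane wrapping a
spectral surface. We replace this surface by a cameral cover, which also exists
for the $D$ and $E$ series, and obtain one formula for the central charges of
all ADE types. The same central charges are then computed in six dimensional
supergravity, where a one-loop fixed point term must be added to the anomaly
inflow. The two results agree exactly, including all subleading and charge
independent terms, for both ALE and ALF transverse spaces.
\end{abstract}

\section{Introduction}

Most microscopic derivations of black hole entropy proceed through a black
string, whose excitations are counted by Cardy's formula \cite{SV,MSW}. In
F-theory on an elliptic Calabi-Yau threefold $\pi:X\to B$, such strings are
D3-branes wrapped on a curve $C\subset B$ \cite{Vafa,HMVV}. When the string
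sits at a singularity $\IC^2/\Gamma$ of the transverse space, its near horizon
geometry is $AdS_3\times S^3/\Gamma$ \cite{CLMSW,CLMV}.

Bena, Diaconescu and Florea \cite{BDF} treated $\Gamma=\IZ_r$ with a transverse
Taub-NUT space. They used a Fourier-Mukai transform to map the system to an
M5-brane, matched the leading entropy with supergravity, and pointed out a
discrepancy in a subleading term. Grimm, het Lam, Mayer and Vandoren
\cite{GLMV} removed the discrepancy by including one-loop Chern-Simons terms,
and matched the central charges up to constants. Couzens, het Lam, Mayer and
Vandoren \cite{CLMV} extended the supergravity computation to all ALE and ALF
spaces. They left the microscopic computation open for the ALE spaces and for
the ALF $D$ series. The quiver description, which works for ALE spaces in
IIB theory on K3 \cite{K3}, does not carry over directly in the presence of
seven-branes.

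Here we carry out this microscopic computation. Let $\fg$ be the simply laced
Lie algebra associated to $\Gamma\neq 1$, with rank $\ell$ and Coxeter number
$h$. Write $c_i=c_i(B)$ and
\be\label{eq:notation}
Q=C^2,\qquad c=C\cdot c_1,\qquad d=c_1^2,\qquad
\nu=|\Gamma|(\ell+1)-1,\qquad \kappa=h\dim\fg .
\ee
For sufficiently ample $C$ we find that the string at $\IC^2/\Gamma$ has
\be\label{eq:main}
\begin{aligned}
c_L&=3|\Gamma|\,Q-3(\nu-3)\,c+(\kappa-\ell)\,d+12\ell,\\
c_R&=3|\Gamma|\,Q-3(\nu-1)\,c+\kappa\, d+6\ell .
\end{aligned}
\ee
The same formulas hold on the ALF spaces of type $D$. On Taub-NUT space one
adds $(12-d,6)$ to $(c_L,c_R)$.

We derive \eqref{eq:main} twice. Section two describes the string by a cameral
cover of $B$, and section three counts its massless modes. Section four obtains
the same result from six dimensional supergravity. This requires a one-loop
term which was not included for ALE spaces in \cite{CLMV}. The computation also
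fixes the constants left undetermined in \cite{GLMV}.

The geometric and group theoretic statements are proved below. The physical
assumptions are the customary ones. As in \cite{MSW,BDF}, central charges are
read off from the massless fields at a generic smooth configuration. As in
\cite{KL,DGMS}, the macroscopic entropy at large momentum is determined by
anomalies. We make no claim outside the Cardy regime.

\section{D3-Branes at ADE Singularities}

This section explains what replaces the spectral surface when $\Gamma$ is not
cyclic. Throughout the paper $B$ is a del Pezzo surface, so $c_2=12-d$, and $X$
is a generic smooth Weierstrass model $y^2=x^3+fx+g$ with section $\sigma$ and
fibers $E_b$. We denote by $\Lambda$ the root lattice of $\fg$, by $W$ its Weyl
group, and set $\fh=\Lambda\otimes\IR$.

The duality chain of \cite{BDF} has two branches. The first reduces along the
string and gives M-theory on $X\times\IC^2/\Gamma$, where the D3-branes become
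instantons of a $\fg$ gauge theory on $X$. This works for every $\Gamma$. The
second is a T-duality along a triholomorphic circle action, and gives an
M5-brane on the spectral surface of the instanton bundle. There is no such
circle action in types $D$ and $E$. However, principal bundles on $X$ still
have spectral data, in the form of cameral covers \cite{Donagi,FMW}, and these
have a direct meaning in the IIB frame.

{\bf The twisted sector.}
IIB theory on $\IC^2/\Gamma$ contains a $(2,0)$ theory of type $\fg$ at the
singularity \cite{Witten}. In our case it lives on $\IR^{1,1}\times B$. Its
scalars are the $3\ell$ resolution parameters, which we set to zero, and the
periods
\[
\phi(\alpha)=\int_\alpha (C^{(2)}-\tau B^{(2)})\in E_b,\qquad \alpha\in\Lambda .
\]
Supersymmetric configurations have holomorphic $\phi$ \cite{GP}. Since $\phi$
is defined only up to $W$, it is single valued on a Galois cover
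\[
\varpi:\tB\to B
\]
with group $W$, the cameral cover. A varying $\phi$ carries D3-brane charge
through the coupling of $C^{(4)}$ to $H_3\wedge F_3$. At a generic point of the
moduli space all the D3-brane charge is dissolved in this way. For
$\fg=A_{r-1}$ the $r$ eigenvalues of $\phi$ sweep out the spectral surface
$\Sigma\in|r\sigma+\pi^*C|$ of \cite{BDF}.

{\bf Massless modes.}
Away from the branch curve $\CD\subset B$ the twisted sector consists of $\ell$
free tensor multiplets with monodromy in $W$. We will show that a generic cover
has only three kinds of ramification. In local coordinates $t_1,t_2$ on $B$
they are the Galois closures of
\be\label{eq:local}
A_1:\ w^2=t_1,\qquad A_1\times A_1:\ w_1^2=t_1,\ w_2^2=t_2,\qquad
A_2:\ w^3+t_1w+t_2=0 .
\ee
Thus only $(2,0)$ theories of type $A$ occur locally, whatever $\fg$ is, and
each local configuration is a smooth M5-brane. The mode analysis of
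\cite{MSW,MMT} therefore applies.

That analysis uses the cohomology of the constant sheaf and of the canonical
bundle of the brane. A smooth brane with $k$ sheets is the quotient of its
Galois closure by $S_{k-1}$, and $\IR[S_k/S_{k-1}]$ is the sum of the trivial
and the reflection representation. After removing the center of mass, the two
sheaves are therefore the invariant parts of $\varpi_*\IR\otimes\fh$ and
$\varpi_*K_{\tB}\otimes\fh$. These make sense globally for every $\fg$, so the
massless modes are governed by the Hodge structures
\be\label{eq:H}
\IH^i=\big(H^i(\tB,\IR)\otimes\fh\big)^W .
\ee
We will find that $\IH^i=0$ for $i\neq 2$. Set
\[
N=\dim\IH^{2,0},\qquad \beta=\dim\IH^2 .
\]
The fluctuations of $\phi$ give $N$ complex scalars, and there are $4N$ real
right-moving fermions. All of $\IH^2$ is primitive, because $\IH^4=0$. Hence
the self-dual tensors give $2N$ right-moving and $\beta-2N$ left-moving bosons.
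Since $\IH^0=\IH^1=0$, there are no modes of the resolution parameters and no
left-moving fermions. Adding up,
\be\label{eq:count}
c_L=\beta,\qquad c_R=6N .
\ee

\section{Cameral Covers and Microscopic Entropy}

Our task in this section is to compute $N$ and $\beta$, and to identify the
D3-brane charge of the cover. We use the spectral surfaces and del Pezzo
fibrations of Friedman, Morgan and Witten \cite{FMW}, whose relation to cameral
covers is explained in \cite{CD}. Their moduli were counted in those papers for
the purposes of heterotic duality. We give a complete derivation because we
need all of \eqref{eq:H}, for all types.

Let
\[
\CL_{s,j}=\CO_B(sC-jc_1).
\]
We assume that $C-\lambda c_1$ is very ample, where $\lambda=\ell+1,\ \ell,\ 6$
in types $A,D,E$ respectively. Every $\CL_{s,j}$ used below has $s\geq1$ and
$j\leq s\lambda$. It is then ample and globally generated, and has no higher
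cohomology by Kodaira vanishing. We will establish, one type at a time, that
$\IH^i=0$ for $i\neq2$ and that
\begin{align}
N+1&=\sum_{(s,j)}\chi(\CL_{s,j}),\label{eq:N}\\
\beta-6N&=6c+\ell(6-d),\label{eq:diff}\\
\CD&=2hC-h\ell\, c_1 .\label{eq:branch}
\end{align}
The sum runs over the following pairs, where $(s;j,j',\ldots)$ abbreviates
$(s,j),(s,j'),\ldots$
\be\label{eq:pairs}
\begin{array}{l|l}
A_\ell&(1;0,2,3,\ldots,\ell+1)\\
D_\ell&(1;0,2,4,\ell),\ (2;6,8,\ldots,2\ell-2)\\
E_6&(1;0,2,5),\ (2;6,8,9),\ (3;12)\\
E_7&(1;0,2),\ (2;6,8,10),\ (3;12,14),\ (4;18)\\
E_8&(1;0,2),\ (2;6,8),\ (3;12,14),\ (4;18,20),\ (5;24),\ (6;30),\ -(1;6)
\end{array}
\ee
The last pair for $E_8$ is counted with a minus sign. In the other cases these
are the indices and weights found by Looijenga and Wirthm\"uller
\cite{Loo,Wirth}. The group theoretic constants are
\be\label{eq:groups}
\begin{array}{c|ccccc}
&A_{r-1}&D_{m+2}&E_6&E_7&E_8\\ \hline
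|\Gamma|&r&4m&24&48&120\\
h&r&2m+2&12&18&30\\
\nu&r^2-1&4m^2+12m-1&167&383&1079\\
\kappa&r^3-r&(2m+2)(m+2)(2m+3)&936&2394&7440
\end{array}
\ee
Summing each row of \eqref{eq:pairs} one finds
\[
\sum 1=\ell+1,\qquad \sum s^2=|\Gamma|,\qquad \sum s(2j-1)=\nu-1,\qquad
\sum j(j-1)=\frac{\kappa}{3}.
\]
By Riemann-Roch,
$\chi(\CL_{s,j})=1+\frac12\big(s^2Q-s(2j-1)c+j(j-1)d\big)$. Hence
\eqref{eq:N} is equivalent to
\be\label{eq:sixN}
6N=3|\Gamma|Q-3(\nu-1)c+\kappa d+6\ell .
\ee

{\bf Type $A_{r-1}$.}
This case is contained in \cite{BDF}. The M5-brane wraps a smooth ample divisor
$\Sigma=r\sigma+\pi^*C$, and $\IH^*$ is the complement of $H^*(B)$ in
$H^*(\Sigma)$. (For $r=2$ the surface contains finitely many fibers, and we
take $\tB=\Sigma$.) The Lefschetz hyperplane theorem gives the vanishing
statement. Equation \eqref{eq:N} follows from $N+1=h^0(\CO_X(\Sigma))$ and
$\pi_*\CO_X(\Sigma)=\bigoplus\CL_{1,j}$. With
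$c_2(X)=12\sigma c_1+c_2+11c_1^2$ and $\sigma^2=-\sigma c_1$, the Euler number
satisfies
\[
e(\Sigma)-6\chi(\CO_\Sigma)=\tfrac12c_2(X)\cdot\Sigma=6c+r(6-d).
\]
Subtracting $e(B)-6\chi(\CO_B)=6-d$ gives \eqref{eq:diff}. Finally
$\CD=\pi_*\big(\Sigma\cdot(\Sigma+c_1)\big)=2rC-r(r-1)c_1$.

{\bf Type $D_\ell$, $\ell\geq4$.}
Let $\iota$ be the involution $y\to-y$ of $X$, and let
$\rho:\IP=X/\iota\to B$ be the resulting $\IP^1$-bundle. Its branch divisor $Z$
is smooth, and consists of the section $x=\infty$ and the trisection
$x^3+fx+g=0$. The points $\pm\phi_1,\ldots,\pm\phi_\ell\in E_b$ are the zeros
of
\be\label{eq:P}
P=(a_0+a_2x+a_4x^2)^2+(x^3+fx+g)(b_6+b_8x+\cdots+b_{2\ell}x^{\ell-3}).
\ee
Here $a_j\in H^0(\CL_{1,j})$ and $b_j\in H^0(\CL_{2,j})$ are arbitrary, except
that $b_{2\ell}$ is chosen to make the coefficient of $x^\ell$ the square of a
section of $\CL_{1,\ell}$. Equivalently, $P$ is any polynomial of degree $\ell$
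such that $P|_Z=A^2$ for a section $A$ of
$\mathcal M=\CO_X(\ell\sigma+\pi^*C)|_Z$. This condition makes the product of
the $y$-coordinates of the $\phi_i$ single valued, so that the monodromy lies
in $W(D_\ell)$.

Let $S\subset\IP$ be the surface $P=0$. Near $Z=\{t=0\}$ we can write
$P=A^2+tR$. By Bertini's theorem, for generic coefficients the curve
$\Xi=\{A=0\}\subset Z$ is smooth, and $S$ is smooth apart from ordinary double
points at $A=t=R=0$. Since $R|_\Xi$ is a section of $\CO(S-Z)$, their number is
\[
\delta=\tfrac12\,Z\cdot S\cdot(S-Z).
\]
The preimage of $S$ in $X$ is locally $A^2+w^2R=0$, with $w^2=t$. Its
normalization $\widehat\Sigma$ is obtained by adjoining $A/w$. It is smooth,
and $\iota$ acts on it with $\delta$ isolated fixed points. Moreover
$\widehat\Sigma$ is the quotient of $\tB$ by the stabilizer of $\phi_1$, and
the odd part of the permutation representation on the $\pm\phi_i$ is $\fh$.
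Therefore $\IH^*$ is the $\iota$-odd part of $H^*(\widehat\Sigma)$.

To verify \eqref{eq:local}, consider the total space over $B$ of the
coefficients in \eqref{eq:P}. Requiring $A$ to vanish at $k$ points of $Z_b$
imposes $k$ conditions. On this locus $P$ is locally an arbitrary polynomial
vanishing on the corresponding components of $Z_b$, because squaring is locally
invertible on units. Further coincidences of roots thus have their usual
codimension. The multiple roots that occur in codimension at most two are:
\begin{itemize}
\item[$(i)$] one double root, two double roots or one triple root away from
$Z$, of types $A_1$, $A_1\times A_1$ and $A_2$;
\item[$(ii)$] a double root at a simple point of $Z_b$, where
$P\sim t^2+Rt+A^2$, of type $D_2=A_1\times A_1$;
\item[$(iii)$] a double root at the double point of $Z_b$ on a nodal fiber,
where $S$ is smooth and $\widehat\Sigma\to S$ is unramified, of type $A_1$.
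\end{itemize}
The coefficient bundle is globally generated. A generic section therefore meets
these strata transversally and misses the deeper ones, which gives
\eqref{eq:local}.

The holomorphic three-form of $X$ is odd under $\iota$, and the conductor of
$\widehat\Sigma$ is the ideal $(A,w)$. Taking odd parts in the adjunction
sequence gives the first of the following exact sequences on $\IP$, and
restriction to $Z$ gives the second:
\[
0\to\CO_\IP\to I_\Xi(S)\to K_{\widehat\Sigma}^{\rm odd}\to0,\qquad
0\to\CO_\IP(S-Z)\to I_\Xi(S)\to\mathcal M\to0 .
\]
Now $\rho_*\mathcal M$ and $\rho_*\CO_\IP(S-Z)$ are the sums of the line
bundles in \eqref{eq:pairs} with $s=1$ and $s=2$ respectively, and there are no
higher direct images. This proves \eqref{eq:N} and $\IH^{2,1}=\IH^{2,2}=0$. By
Hodge symmetry and duality, $\IH^i=0$ for $i\neq2$.

Let $S_0$ be a smooth surface in the class $S$, so that
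$e(S)=e(S_0)-\delta$. The topological and holomorphic Lefschetz formulas for
$\iota$ give
\[
\beta=e(S_0)-2\delta,\qquad N=\chi(\CO_{S_0})-\delta/4 .
\]
Write $c_1(T_{\IP/B})=2\zeta$, so that $\zeta^2=c_1^2$. Then
\[
c_1(\IP)=2\zeta+c_1,\qquad c_2(\IP)=c_2+2\zeta c_1,\qquad Z=2c_1(\IP),\qquad
S=\ell\zeta+2C-\ell c_1 .
\]
Using adjunction and Noether's formula,
\[
\begin{aligned}
\beta-6N&=\tfrac12S\big(c_2(\IP)+c_1(\IP)S-c_1(\IP)^2\big)-\tfrac12\delta
=\tfrac12S\big(c_2(\IP)+c_1(\IP)^2\big)\\
&=\tfrac12S\,(c_2+5c_1^2+6\zeta c_1)=6c+\ell(6-d).
\end{aligned}
\]
The branch curve is the discriminant of $P$, of class
$\rho_*\big(S(S-2\zeta)\big)=(2\ell-2)(2C-\ell c_1)$. This is
\eqref{eq:branch}.

{\bf Types $E_6$, $E_7$, $E_8$.}
Consider a bundle of weighted projective spaces over $B$ with coordinates
$(v,z,x,y)$ of weights $w_i$, and a Weierstrass polynomial $F$ of degree $k$:
\[
\begin{array}{c|c|c|l}
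&(w_v,w_z,w_x,w_y)&k&\qquad F\\ \hline
E_6&(1,1,1,1)&3&zy^2-x^3-fxz^2-gz^3\\
E_7&(1,1,1,2)&4&y^2-x^3z-fxz^3-gz^4\\
E_8&(1,1,2,3)&6&y^2-x^3-fxz^4-gz^6
\end{array}
\]
The coordinates and $F$ are sections of line bundles with classes
\[
\xi_v=H+6c_1-C,\quad \xi_z=H,\quad \xi_x=w_xH+2c_1,\quad \xi_y=w_yH+3c_1,\quad
\Upsilon=kH+6c_1 .
\]
Let $\rho:Y\to B$ be the fourfold
\be\label{eq:Y}
\Phi=F(z,x,y)+v\,G(v,z,x,y)=0,
\ee
where $G$ is generic of degree $k-1$. The coefficient of $v^sx^ay^bz^e$ in
$vG$ is a section of $\CL_{s,\,6(s-1)+2a+3b}$. The fourfold avoids the orbifold
points and contains $X$ as the divisor $v=0$. It is smooth along $X$ because
$X$ is smooth, and elsewhere by Bertini's theorem. Adjunction gives
$K_Y=-\xi_v$. The general fiber $Y_b$ is a del Pezzo surface of degree $9-\ell$
with anticanonical curve $E_b$. The orthogonal complement of $E_b$ in
${\rm Pic}(Y_b)$ is $\Lambda$, and $\phi$ is given by restricting line bundles
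to $E_b$.

We first verify \eqref{eq:local}. In the chart $v=1$ the polynomials $G$
include all polynomials of degree at most two in $(z,x,y)$ for $E_6$. For
$E_7$ and $E_8$ they include those in $(z,x)$, and $y$ is eliminated by
completing the square. So the two-jet of the equation at a point is arbitrary,
and singularities of corank at least two have codimension four. Also, $G$
restricts surjectively to every subscheme of length at most three of the
singular scheme of $Y_b$. A deformation preserving singularities of type $A$
must vanish on that scheme. Hence singular schemes of length three or more
occur in codimension at least three, while the remaining ones, $A_1$,
$A_1\times A_1$ and $A_2$, are versally unfolded.

A singular point with $v=0$ must be a singular point of $E_b$ at which $G$
vanishes. This already has codimension two, so we only meet the general such
surface, with $E_b$ nodal. Its singularity is an $A_1$ point because the
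coefficient of $v^2$ is free, it has no others by Bertini's theorem, and the
unfolding is versal because $Y$ is smooth. Transversality now gives
\eqref{eq:local} as in type $D$.

The cohomology of such a fiber is the part of the nearby cohomology that is
invariant under the local Weyl group. Therefore
$R^2\rho_*\IR=\IR\oplus(\varpi_*\IR\otimes\fh)^W$, and $H^{i+2}(Y)$ is the sum
of $\IH^i$ and of the classes generated by $H^*(B)$ and $X$. This
identification is induced by the family of lines on the fibers, and shifts
Hodge types by $(1,1)$ \cite{CD}.

Next we compute $h^{1,q}(Y)$. The sheaf $\Omega_{Y/B}$ is the middle cohomology
of the complex
\[
\CO_Y(-\Upsilon)\to\bigoplus_i\CO_Y(-\xi_i)\to\CO_Y .
\]
We have $R\rho_*\CO_Y=\CO_B$, and the other two terms have only $R^2\rho_*$. By
relative duality the map between these is, up to a twist by $K_B$, the
transpose of
\be\label{eq:jac}
\bigoplus_i\rho_*\CO_Y(\xi_i-\xi_v)\to\rho_*\CO_Y(\Upsilon-\xi_v),\qquad
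(V_i)\mapsto\sum_iV_i\,\partial_i\Phi .
\ee
The kernel of \eqref{eq:jac} at $b$ is
$H^2(\Omega_{Y_b})^*={\rm Hom}(\Omega_{Y_b},K_{Y_b})$, the space of reflexive
one-forms on $Y_b$. It vanishes because $Y_b$ is rational with quotient
singularities. So the cokernel of \eqref{eq:jac} is a vector bundle $\CN$. The
only direct image of $\Omega_{Y/B}$ is $R^1\rho_*$, which is an extension of
$\CN^*\otimes K_B$ by $\CO_B$.

The target of \eqref{eq:jac} has one summand $\CL_{s,j}$ for each monomial of
$G$. The source is the sum of $\CO_B$, from $i=v$, and of further $\CL_{s,j}$.
Listing monomials gives
\[
\begin{array}{c|l|l}
&\text{target}&\text{source, apart from }\CO_B\\ \hline
E_6&(1;0,2,3,4,5,6),\ (2;6,8,9),\ (3;12)&(1;3,4,6)\\
E_7&(1;0,2,3,4,5,6),\ (2;6,8,9,10),&(1;3,4,5,6),\ (2;9)\\
&\quad(3;12,14),\ (4;18)&\\
E_8&(1;0,2,3,4,5),\ (2;6,8,9,10),\ (3;12,14,15),&(1;3,4,5,6),\ (2;9,10),\\
&\quad(4;18,20),\ (5;24),\ (6;30)&\quad(3;15)
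\end{array}
\]
The difference of the two columns is \eqref{eq:pairs}, and
$H^1(\CN)=H^2(\CN)=0$. From
$0\to\rho^*\Omega_B\to\Omega_Y\to\Omega_{Y/B}\to0$ we conclude that the only
nonzero $h^{1,q}(Y)$ are
\[
h^{1,1}(Y)=h^{1,1}(B)+1,\qquad h^{1,3}(Y)=h^0(\CN).
\]
Since also $h^{0,q}(Y)=0$ for $q>0$, this proves the vanishing statement and
\eqref{eq:N}.

It remains to find $\beta=e(Y)-3c_2$. The Euler number is the integral of
$c(B)\prod_i(1+\xi_i)\,\Upsilon/(1+\Upsilon)$ over the ambient space.
Integration over the fiber amounts to dividing by $\prod_i\xi_i$ and summing the
residues in $H$ at $\xi_i=0$. We move the contour to $\Upsilon=-1$ and to
infinity, where the residue is a constant. Writing
$\xi_i=\omega_i\Upsilon+t_i$ with $\omega_i=w_i/k$, we obtain
\be\label{eq:push}
\rho_*\,c(T_Y-\rho^*T_B)=\sum_i\frac1{w_i}-\frac1k
+\frac1k\prod_i\frac{1-\omega_i+t_i}{\omega_i-t_i}.
\ee
The term of degree zero is $e(Y_b)=\ell+3$. The term of degree one is $-\CD$,
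since a node lowers the Euler number of a fiber by one. Put
\[
\mu=\frac1k\prod_i\frac{1-\omega_i}{\omega_i},\qquad
\eta_i=\frac{t_i}{\omega_i(1-\omega_i)},\qquad \eta=\sum_i\eta_i .
\]
Expanding \eqref{eq:push} to second order gives
\[
\CD=-\mu\eta,\qquad
\beta-\ell c_2=\mu\Big(c_1\eta+\frac12\eta^2+\frac12\sum_i(1-2\omega_i)\eta_i^2\Big).
\]
The values are
\[
\begin{array}{c|c|c|c|c}
&\mu&(t_v,t_z,t_x,t_y)&\CD&\beta-\ell c_2\\ \hline
E_6&16/3&(4c_1-C,\,-2c_1,\,0,\,c_1)&24C-72c_1&72Q-492c+936d\\
E_7&27/4&(\frac92c_1-C,\,-\frac32c_1,\,\frac12c_1,\,0)&36C-126c_1&144Q-1140c+2394d\\
E_8&25/3&(5c_1-C,\,-c_1,\,0,\,0)&60C-240c_1&360Q-3228c+7440d
\end{array}
\]
In each row $\CD$ agrees with \eqref{eq:branch}, and the last entry is
$3|\Gamma|Q-3(\nu-3)c+\kappa d$. Together with \eqref{eq:sixN} this proves
\eqref{eq:diff}.

{\bf The D3-brane charge.}
So far $C$ has only been a parameter of the cover. Let $\theta_B,\theta_C$ be
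the $\fh$-valued periods of $B^{(2)}$ and $C^{(2)}$. The dissolved charge is
the class of the two-form $(d\theta_B\wedge d\theta_C)$ on $B$, where the
bracket is the invariant inner product with $(\alpha,\alpha)=2$. Summing over
the $h\ell$ roots,
\[
2h\,(d\theta_B\wedge d\theta_C)=\sum_\alpha d\theta_B(\alpha)\wedge d\theta_C(\alpha).
\]
Each summand is the pullback by $\phi(\alpha)$ of the $SL(2,\IZ)$ invariant
area form of the elliptic fibers. That form has unit integral on a fiber and
vanishes on the section, so its class is $\sigma+\pi^*c_1$. The finitely many
points where $\phi(\alpha)$ reaches a node do not affect $H^2$.

The point $\phi(\alpha)$ meets the origin exactly on the fixed curve of the
reflection in $\alpha$, and to first order. In types $A$ and $D$ this is clear
from the spectral surface. In type $E$, $\phi(\alpha)$ is the period over
$\alpha$ of the two-form with a pole on $E_b$. It vanishes only when $\alpha$
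is a vanishing cycle, and then as $t_1^{1/2}$. Thus
$\sum_\alpha\phi(\alpha)^*\sigma=\varpi^*\CD$, and by \eqref{eq:branch} the
charge is
\[
\frac{1}{2h}(\CD+h\ell\,c_1)=C .
\]

Equations \eqref{eq:count}, \eqref{eq:diff} and \eqref{eq:sixN} now give the
central charges \eqref{eq:main}. For a string wrapped on a circle with
$n\gg c_L$ units of momentum, Cardy's formula yields
\be\label{eq:micro}
S_{micro}=2\pi\sqrt{\frac n6\Big(3|\Gamma|Q-3(\nu-3)c+(\kappa-\ell)d+12\ell\Big)} .
\ee

\section{Six Dimensional Anomalies and Macroscopic Entropy}

We now compute the central charges from $N=1$ supergravity in six dimensions,
without using the twisted sector. Besides the gravity multiplet, the theory has
$n_T=9-d$ tensor multiplets and $n_H=273-29n_T$ hypermultiplets.

\subsection{Black Strings on $\IC^2/\Gamma$}

The solution is the quotient by $\Gamma$ of the black string in flat space. Its
three-form flux through $S^3/\Gamma$ differs from $C$, because the
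Green-Schwarz coupling induces charge on the curved transverse space
\cite{BDF,GLMV}. The Pontryagin number of the ALE space has magnitude
$2\nu/|\Gamma|$, and the flux is \cite[eq.~(2.24) and table 2.1]{CLMV}
\be\label{eq:shift}
\CQ=C-\frac{\nu}{2|\Gamma|}\,c_1 .
\ee
The covering solution has charges $|\Gamma|\CQ$ and $|\Gamma|n$, so the area
law gives $S=\pi\sqrt{2|\Gamma|n\,\CQ^2}$.

At large $n$ the corrected entropy, including modes outside the horizon, is
given by Cardy's formula with central charges fixed by anomalies
\cite{KL,DGMS}. Let $\eR\pm\eL$ be the Chern roots of the normal bundle of the
string, and $p_1$ the Pontryagin class of its worldsheet. We write the anomaly
polynomial as
\be\label{eq:I}
I=k_R\,\eR^2-k_L\,\eL^2+\frac{c_L-c_R}{24}\,p_1,\qquad c_R=6k_R .
\ee
The last relation follows from $(0,4)$ supersymmetry, with $SU(2)_R$ as the
R-symmetry. The translation modes, which would modify it, are absent for
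$\Gamma\neq1$. The subgroup $U(1)_L\subset SU(2)_L$ survives the quotient only
for cyclic $\Gamma$, and otherwise we set $\eL=0$.

For a string of charge $q$ in flat space, inflow from the tensor fields gives
\cite{HMVV,ST}
\[
I_{flat}(q)=\tfrac12\,q^2(\eR^2-\eL^2)+\tfrac14\,q\cdot c_1\,(p_1+2\eR^2+2\eL^2).
\]
This is an integral of local terms over the sphere around the string. On the
quotient it becomes $I_{flat}(|\Gamma|\CQ)/|\Gamma|$, that is
\be\label{eq:inflow}
I_{inflow}=\tfrac12|\Gamma|\,\CQ^2(\eR^2-\eL^2)
+\tfrac14\,\CQ\cdot c_1\,(p_1+2\eR^2+2\eL^2).
\ee

\subsection{One-Loop Terms}

The anomaly of the chiral bulk fields is a regularized trace over their modes.
On the quotient the trace contains the projector
$|\Gamma|^{-1}\sum_\gamma\gamma$. The term $\gamma=1$ is the six dimensional
anomaly, which the Green-Schwarz coupling cancels. The other terms are
supported on the string, and are given by the fixed point densities of the
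equivariant index theorem \cite{AS}. This is the usual mechanism for localized
anomalies on orbifolds; see \cite{SS,Zhang}. The inflow has to cancel these
terms as well as the anomaly of the string, so
\be\label{eq:balance}
I=I_{inflow}-\frac1{|\Gamma|}\sum_{\gamma\neq1}\CI_\gamma .
\ee

The index density of the spin $1/2$ fields, the gravitino and the chiral tensors
is \cite{AGW}
\be\label{eq:density}
\begin{aligned}
\CI&=(n_H+n_T)\hat A-\hat A\,({\rm ch}\,T-1)-\frac{n_T-1}{8}L\\
&=\big[\hat A\,(22-{\rm ch}\,T)-L\big]+d\,\big[28\hat A+\tfrac18L\big],
\end{aligned}
\ee
where $T$ is the six dimensional tangent bundle. The overall sign is fixed by
noting that the hyperino zero modes on K3 are right-moving. As a check, the
eight-form part of the first bracket vanishes and that of the second is
$p_1(T)^2/32$, as Green-Schwarz cancellation requires.

If $\gamma$ has eigenvalues $e^{\pm i\theta}$, the fixed point densities are
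\[
\begin{aligned}
\hat A_\gamma&=\frac{1-p_1/24}{2\cosh\eR-2\cosh(\eL+i\theta)},\\
{\rm ch}_\gamma T&=2+p_1+4\cosh\eR\cosh(\eL+i\theta),\\
L_\gamma&=(1+p_1/3)\coth(\eR+\eL+i\theta/2)\coth(\eR-\eL-i\theta/2).
\end{aligned}
\]
With $u=2-2\cos\theta$, their four-form parts have the coefficients
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&p_1&\eR^2&\eL^2\\ \hline
\hat A_\gamma&-\frac1{24u}&-\frac1{u^2}&\frac1{2u}-\frac3{u^2}\\
\hat A_\gamma\,{\rm ch}_\gamma T&\frac3{4u}+\frac1{12}&\frac4u-\frac6{u^2}-1&\frac3u-\frac{18}{u^2}\\
L_\gamma&\frac4{3u}-\frac13&\frac8u-\frac{16}{u^2}&\frac8u-\frac{48}{u^2}
\end{array}
\]
Substitution in \eqref{eq:density} gives
\be\label{eq:Igamma}
\CI_\gamma=\Big(1-\frac{12}u\Big)\Big(\eR^2+\frac{p_1}4\Big)
+d\Big[\Big(\frac1u-\frac{30}{u^2}\Big)\eR^2
+\Big(\frac{15}u-\frac{90}{u^2}\Big)\eL^2-\Big(\frac1u+\frac1{24}\Big)p_1\Big].
\ee

We therefore need $T_j=\sum_{\gamma\neq1}u^{-j}$ for $j=1,2$. These elementary
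sums also occur in other orbifold computations, for example \cite{Warner}. For
$\IZ_r$ they are the classical cosecant sums
\be\label{eq:cyclic}
12T_1=r^2-1,\qquad 720T_2=(r^2-1)(r^2+11).
\ee
A noncyclic $\Gamma$ is the union of its maximal cyclic subgroups, any two of
which meet in $\{\pm1\}$. Applying \eqref{eq:cyclic} to each, and counting $-1$
only once, we get
\[
\begin{array}{c|l|c|c}
&\text{maximal cyclic subgroups}&12T_1&720T_2\\ \hline
D_{m+2}&\IZ_{2m},\ m\times\IZ_4&4m^2+12m-1&16m^4+40m^2+360m-11\\
E_6&3\times\IZ_4,\ 4\times\IZ_6&167&7525\\
E_7&6\times\IZ_4,\ 4\times\IZ_6,\ 3\times\IZ_8&383&22645\\
E_8&15\times\IZ_4,\ 10\times\IZ_6,\ 6\times\IZ_{10}&1079&87109
\end{array}
\]
Comparison with \eqref{eq:groups} shows that in every case, including the
cyclic one,
\be\label{eq:identities}
12T_1=\nu,\qquad 720T_2=4|\Gamma|\kappa-3\nu^2+8\nu .
\ee
For $E_8$, for instance, $3571200-3492723+8632=87109$. The first identity
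implies $\sum_{\gamma\neq1}(1-12/u)=-|\Gamma|\ell$. Hence
\be\label{eq:loop}
\begin{aligned}
\frac1{|\Gamma|}\sum_{\gamma\neq1}\CI_\gamma={}&-\ell\Big(\eR^2+\frac{p_1}4\Big)
+\frac d{24}\Big(\ell-\frac{3\nu}{|\Gamma|}\Big)p_1\\
&+\frac d{|\Gamma|}\Big[(T_1-30T_2)\eR^2+(15T_1-90T_2)\eL^2\Big].
\end{aligned}
\ee

\subsection{Comparison with the Cameral Cover}

We insert \eqref{eq:shift}, \eqref{eq:inflow} and \eqref{eq:loop} in
\eqref{eq:balance}. The coefficient of $p_1$ gives
\be\label{eq:macrodiff}
c_L-c_R=\Big(6c-\frac{3\nu d}{|\Gamma|}\Big)+6\ell
+\Big(\frac{3\nu}{|\Gamma|}-\ell\Big)d=6c+\ell(6-d),
\ee
which is \eqref{eq:diff}. The coefficient of $\eR^2$ gives
\be\label{eq:macroR}
c_R=3|\Gamma|Q-3(\nu-1)c+6\ell+\frac{d}{4|\Gamma|}\big(3\nu^2-8\nu+720T_2\big).
\ee
By \eqref{eq:identities} the last term is $\kappa d$, so this is
\eqref{eq:sixN}. Supergravity therefore reproduces both central charges
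\eqref{eq:main} exactly, and in the Cardy regime
\be
S_{macro}=S_{micro}
\ee
for every $\Gamma$. The two computations share very little. One uses the Weyl
group and the pairs \eqref{eq:pairs}, the other uses the eigenvalues of the
elements of $\Gamma$, and neither contains an adjustable constant.

For $\Gamma=\IZ_r$ the string can also carry a $U(1)_L$ charge $J_L$, and $n$
is replaced by $n-J_L^2/k_L$ in Cardy's formula. The coefficient of $\eL^2$
gives
\be\label{eq:kL}
k_L=\frac r2Q-\frac{\nu+1}2c+\frac d{8r}\big(\nu^2+12\nu-720T_2\big)
=\frac r2(Q-rc),
\ee
where we used \eqref{eq:cyclic}. This is the microscopic level extracted from
\cite{BDF} in \cite[eq.~(2.10)]{GLMV}.

\subsection{ALF Spaces and Subleading Terms}

We finish with ALF asymptotics and with the relation to earlier results. For
cyclic or binary dihedral $\Gamma$, the singular ALF space is the quotient by
$\Gamma$ of Taub-NUT space of unit charge. Anomalies do not depend on the
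asymptotic radius, so we may take it much larger than the horizon. The modes of
the system are then those of the string on $\IC^2/\Gamma$, together with the
$\Gamma$-invariant normalizable zero modes of Taub-NUT space, as in \cite{BMS}.

These zero modes are built from the single normalizable harmonic two-form. They
are three translations, one right-moving and $n_T$ left-moving chiral bosons,
and four right-moving fermions. They contribute $(c_L,c_R)=(12-d,6)$.

A binary dihedral group contains elements reversing the Taub-NUT circle. The
harmonic form is odd under them, so the extra modes are projected out and
\eqref{eq:main} holds unchanged. For $\Gamma=\IZ_r$ they survive, and we find
\be\label{eq:TN}
\begin{aligned}
c_L&=3rQ-3r^2c+r^3d+12c+12r-2rd,\\
c_R&=3rQ-3r^2c+r^3d+6c+6r-rd .
\end{aligned}
\ee
These are exactly the central charges $\Sigma^3+c_2(X)\cdot\Sigma$ and
$\Sigma^3+\frac12c_2(X)\cdot\Sigma$ of the dual M5-brane, with no constant left
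over. The charge shift alone produces $\frac34r^3d$ in place of $r^3d$, which
is the discrepancy noticed in \cite{BDF}. The missing quarter is the leading
part of the term $180\,T_2d/r$ in \eqref{eq:macroR}, in agreement with the
Kaluza-Klein computation of \cite{GLMV}.

In \cite{K3,CLMV} one-loop terms were kept only for ALF spaces. For IIB theory
on K3 the ALE term is easy to separate from the rest. There the density is
twice the first bracket of \eqref{eq:density}, so it contributes
$2\ell(\eR^2+p_1/4)$ to $I$. This is just the anomaly of $\ell$ free twisted
sector tensor multiplets on K3, and it can be left out of both sides of the
comparison. With seven-branes, leaving out the term does not correspond to
leaving out any set of fields. Take $B=\IP^2$, $\Gamma=\IZ_2$ and $C$ of degree
$q$. Then \eqref{eq:inflow} alone gives $k_R=q^2-3q+\frac{27}{16}$, which is
not an allowed level for $SU(2)$. With \eqref{eq:loop} included,
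\[
k_R=q^2-3q+10=h^0(\CO_{\IP^2}(q))+h^0(\CO_{\IP^2}(q-6))-1,
\]
which is the number of moduli of the cover.

\end{document}
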